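\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Var}{Var}
\def\w{\mathrm{w}}

\begin{document}

\title[Poulsen simplices of uncountable weight]{Poulsen simplices of uncountable weight and nonmetrizable convex absolute retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46A55, 54C55, 54C65, 54B20}
\keywords{Choquet simplex, Poulsen simplex, absolute retract, Tychonov cube, affine selection}

\begin{abstract}
For every infinite cardinal $\tau$ there is, up to affine homeomorphism, exactly one Choquet simplex which is homeomorphic to the Tychonov cube $I^\tau$ and whose extreme points meet every nonempty intersection of fewer than $\tau$ open sets. This simplex is universal and homogeneous; for $\tau=\omega$ it is the Poulsen simplex. For regular $\tau\ge\omega_2$ it occurs as a closed face of every simplex of weight $\tau$ that is an absolute retract. These results extend the theorems of Lindenstrauss, Olsen and Sternfeld and of Ditor and Haydon. They also solve a problem of Bazylevych, Repov\v s and Zarichnyi on affine copies of Tychonov cubes.
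\end{abstract}

\maketitle

\section{Introduction}

By Keller's theorem, all infinite-dimensional metrizable compact convex sets in locally convex spaces are homeomorphic to the Hilbert cube. For $\tau>\omega$, Shchepin \cite{S1} showed that a compact space is homeomorphic to $I^\tau$, where $I=[0,1]$, exactly when it is an absolute retract of weight $\tau$ with all points of character $\tau$. Nonmetrizable convex sets, however, often fail to be absolute retracts. Ditor and Haydon \cite{DH} proved that the simplex $P(K)$ of probability measures on a compactum $K$ is never an absolute retract if its weight exceeds $\omega_1$. Bazylevych, Repov\v s and Zarichnyi \cite{BRZ} found the same bound for the hyperspace $\cc(X)$ of convex compacta. This leaves open what large convex absolute retracts look like affinely. In particular, it was asked in \cite[Problem 6.2]{BRZ} whether each one of weight $\tau\ge\omega_1$ contains an affine copy of $I^\tau$.

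Among metrizable Choquet simplices the role of the Hilbert cube is played by the simplex of Poulsen \cite{P}, whose extreme points are dense. Lindenstrauss, Olsen and Sternfeld \cite{LOS} proved that it is unique, that every metrizable simplex is one of its closed faces, and that affine homeomorphisms between its proper closed faces extend to automorphisms; see \cite{KK,Lu} for proofs by Fra\"\i ss\'e theory. Nonmetrizable simplices with dense extreme points have been constructed, for instance by forcing in \cite{LT}, but density alone no longer determines the simplex.

Our first aim is to extend the Lindenstrauss--Olsen--Sternfeld theorem to all weights, with no additional set-theoretic assumptions. We prove that there is exactly one simplex $\Pi_\tau$ of weight $\tau$ which is an absolute retract and in which every nonempty intersection of fewer than $\tau$ open sets contains two extreme points. It is homeomorphic to $I^\tau$, and every simplex of weight $\le\tau$ is one of its closed faces (Theorem \ref{t:main}). It is also homogeneous (Theorem \ref{t:hom}). Thus the bound of Ditor and Haydon does not hold for general simplices.

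Our second aim is to show what replaces this bound. If a simplex of weight $\tau\ge\omega_2$ is an absolute retract, then it contains $\Pi_\kappa$ as a closed face for every regular $\kappa\le\tau$ (Theorem \ref{t:face}). So a purely topological hypothesis forces a simplex to contain all simplices of weight $\le\omega_2$ as faces. The Ditor--Haydon bound follows at once, and it holds for all simplices with Lindel\"of extreme boundary. Finally, $\Pi_\tau$ contains no affine copy of $I^{\omega_1}$, whereas for $\tau\ge\omega_2$ every convex absolute retract of weight $\tau$ contains an affine copy of $\Pi_\tau$ (Theorem \ref{t:cube}). The question from \cite{BRZ} therefore has a negative answer in every uncountable weight.

We use the spectral technique of Haydon \cite{H} and Shchepin \cite{S}. Uniqueness is reduced to a fibrewise theorem on metrizable simplices, which we prove by a category argument in a hyperspace $\cc(Z)$, using Lazar's selection theorem. The transfinite back-and-forth scheme is of the kind used by Shchepin, and by Avil\'es and Brech \cite{AB}, who obtained a canonical Banach space of density $\mathfrak c$ when $\mathfrak c$ is regular. The idea of exploiting squares of projections at weight $\omega_2$ goes back to \cite{DH,S}. Here the squares are used to produce extreme points.

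\section{Preliminaries}

Single-valued maps are assumed to be continuous. A {\it convex compactum} is a nonempty compact convex subset of a Hausdorff locally convex space. It is {\it nondegenerate} if it has more than one point. Absolute retracts (ARs) are taken in the class of compact Hausdorff spaces. For a convex compactum $X$ we write $\w(X)$ for its weight, $\ext X$ for the set of its extreme points, $\Aff(X)$ for the Banach space of affine maps $X\to\mathbb R$, and $\cc(X)$ for the compact space of convex compacta in $X$ with the Vietoris topology. A {\it simplex} is a Choquet simplex. A map $S\to X$ is a {\it trivial $I^\tau$-bundle} if it is homeomorphic over $X$ to the projection $X\times I^\tau\to X$.

The following facts are standard (see \cite{Al}).
\begin{enumerate}
\item[(F1)] For a map $f\colon X\to\mathbb R$, the upper envelope $\hat f(x)=\inf\{a(x)\mid a\in\Aff(X),\ a>f\}$ is upper semicontinuous. It equals the maximum of $\mu(f)$ over all $\mu\in P(X)$ with barycenter $x$. A closed face containing $x$ carries all these measures.
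\item[(F2)] (Milman) A closed set $Z\subset X$ contains the extreme points of its closed convex hull. Hence, if $e\in\ext X\setminus Z$, some $a\in\Aff(X)$ is positive at $e$ and negative on $Z$. Also, if $X$ is metrizable and $C_n\to C$ in $\cc(X)$, then each extreme point of $C$ is a limit of points $c_n\in\ext C_n$.
\item[(F3)] $X$ is a simplex if and only if, whenever $a_1,a_2,b_1,b_2\in\Aff(X)$ satisfy $\max(a_1,a_2)<\min(b_1,b_2)$, some $c\in\Aff(X)$ lies strictly between these two functions.
\item[(F4)] Let $X$ be a simplex. Then $\Aff(X)^*$ is an $L_1$-space, and nonempty closed faces of $X$ are simplices. The convex hull of two closed faces $G_0,G_1$ is a closed face. If $G_0\cap G_1=\emptyset$, then a point has at most one representation $(x_0+x_1)/2$ with $x_k\in G_k$.
\end{enumerate}

We also need two well-known theorems.

\begin{thm}[Lazar {\cite[Theorem 3.1]{La}}]\label{t:lazar}
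Let $\Phi$ be a lower semicontinuous multivalued map from a simplex $S$ to a Fr\'echet space, with nonempty closed convex values. Suppose that
\begin{equation}\label{f:aff}
t\Phi(x)+(1-t)\Phi(y)\subset\Phi(tx+(1-t)y)\qquad(x,y\in S,\ 0<t<1).
\end{equation}
Then $\Phi$ has a continuous affine selection.
\end{thm}

\begin{thm}[Hajnal \cite{Ha}]\label{t:hajnal}
Let $\lambda\ge\omega_2$ be a cardinal, and let $f(\alpha)\subset\lambda$ be countable for each $\alpha<\lambda$. There is $H\subset\lambda$ such that $|H|=\lambda$ and $\beta\notin f(\alpha)$ for all distinct $\alpha,\beta\in H$.
\end{thm}

Every infinite convex compactum $X$ embeds affinely in a cube $I^T$ with $|T|=\w(X)$. Let $X\subset I^T$. For $A\subset T$, let $p_A(x)=x|A$ and $X_A=p_A(X)$. The {\it fibers over $A$} are the fibers of $p_A\colon X\to X_A$.

A {\it rational function} is a rational linear combination of $1$ and finitely many coordinates. A {\it box} is the trace on $X$ of a basic open set of $I^T$ defined by finitely many rational intervals. The coordinates involved form the {\it support} of the function or box. Rational functions supported in $A$ are dense in $\Aff(X_A)$.

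A statement holds for {\it almost all} countable $C\subset T$ if it holds for all countable $C$ closed under some rule that assigns a countable subset of $T$ to each finite subset of $T$. Finitely many such rules can be combined into one. Assigning a rational interpolant to each suitable quadruple of rational functions, we obtain the following from (F3).

\begin{lem}\label{l:club}
If $X\subset I^T$ is a simplex, then so is $X_C$ for almost all countable $C$.
\end{lem}

Now let $X\subset I^T$ be a convex AR and fix a retraction $r\colon I^T\to X$. For $i\in T$, choose a countable set $c(i)\ni i$ such that the $i$-th coordinate of $r(z)$ depends only on $z|c(i)$. Call $A\subset T$ {\it admissible} if $c(i)\subset A$ for all $i\in A$. Unions and intersections of admissible sets are admissible, and each $L\subset T$ lies in an admissible set of cardinality $\le|L|+\omega$. If $A$ is admissible, then
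\begin{equation}\label{f:r}
z\in I^T,\ z|A\in X_A\quad\Longrightarrow\quad r(z)|A=z|A.
\end{equation}

\begin{lem}\label{l:adm}
Let $A$ and $A_j$, $j\in J$, be admissible.
\begin{enumerate}
\item[(i)] Points $x_j\in X_{A_j}$ that agree on all intersections $A_j\cap A_k$ have a common extension in $X$.
\item[(ii)] The projections $X\to X_A$ and $X_B\to X_A$, $B\supset A$, are open.
\item[(iii)] Each fiber over $A$ is the image of a retraction of $I^T$ for which the same sets $c(i)$ can be used.
\end{enumerate}
\end{lem}
\begin{proof}
We use \eqref{f:r}. For (i), extend $\bigcup_jx_j$ to a point of $I^T$ and apply $r$. For (ii), note that $y\mapsto r(y\cup x|(T\setminus A))$ is a section of $p_A$ through a given point $x\in X$. For (iii), the map $z\mapsto r(y\cup z|(T\setminus A))$ retracts $I^T$ onto the fiber over $y$.
\end{proof}

Let $\Var_i\mu$ denote the variance of the $i$-th coordinate with respect to $\mu\in P(X)$. Put
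$$V_i(x)=\max\{\Var_i\mu\mid \mu\in P(X)\text{ has barycenter }x\}.$$
By (F1), $V_i$ is upper semicontinuous and vanishes on $\ext X$. If $V_i(x)=0$ and $x=(x'+x'')/2$, then $x'(i)=x''(i)$. Consequently,
\begin{equation}\label{f:face}
\text{a fiber over $A$ on which all $V_i$, $i\in A$, vanish is a closed face.}
\end{equation}

\begin{lem}\label{l:e}
Given $e\in\ext X$, one can enlarge the sets $c(i)$ so that for every admissible $A$ the fiber of $e$ over $A$ is a face of $X$, and so $e|A\in\ext X_A$.
\end{lem}
\begin{proof}
The sets $\{V_i<1/n\}$ are neighborhoods of $e$. So $c(i)$ can be enlarged to a countable set such that $V_i$ vanishes on the fiber of $e$ over $c(i)$. Apply \eqref{f:face}.
\end{proof}

\section{Simplices and open affine maps}

An affine surjection $p\colon S\to Y$ of metrizable convex compacta is a {\it Poulsen map} if $S$ is a simplex, $p$ is open, every fiber of $p$ is nondegenerate, and $\ext S$ is dense in every fiber. A closed face $F$ of $S$, possibly empty, is {\it $p$-thin} if it contains no fiber. A proper closed face of a convex compactum is nowhere dense, so in this case $S\setminus F$ is dense in every fiber. Throughout this section, metrizable convex compacta are affinely embedded in $\ell^2$.

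\begin{lem}\label{l:cantor}
Let $p\colon S\to Y$ be a Poulsen map and $F$ a $p$-thin face. Every map $u\colon2^\omega\to S$ can be uniformly approximated by embeddings $j\colon2^\omega\to\ext S\setminus F$ with $pj=pu$.
\end{lem}
\begin{proof}
Let $\mathcal J$ be the complete metric space of all maps $j\colon2^\omega\to S$ with $pj=pu$. Let $U\subset S$ be open and dense in every fiber, and let $C\subset2^\omega$ be clopen. We claim that any $j\in\mathcal J$ can be changed on $C$, by less than a given $\delta$, so that $j(C)\subset U$.

For $c\in C$, choose a point of $U$ in the fiber of $j(c)$ at distance $<\delta$ from $j(c)$. By Michael's convex-valued selection theorem \cite{Mi}, $p$ has a section $s$ through this point. On a clopen neighborhood of $c$, the map $spj$ takes values in $U$ and is $\delta$-close to $j$. A finite clopen partition of $C$ proves the claim.

The set $\ext S\setminus F$ is a $G_\delta$ dense in every fiber. Hence the maps with values in it form a dense $G_\delta$ in $\mathcal J$.

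Let $C_0,C_1\subset2^\omega$ be disjoint clopen sets. The condition $j(C_0)\cap j(C_1)=\emptyset$ is open. To see that it is dense, first arrange that $j(C_0)\subset\ext S$. Non-extreme points are dense in every fiber, so the claim applies to $U=S\setminus j(C_0)$ and $C=C_1$. There are only countably many pairs $C_0,C_1$, and the Baire theorem finishes the proof.
\end{proof}

When $Y$ is a point, the next result is the uniqueness and homogeneity theorem of \cite{LOS}.

\begin{thm}\label{t:fib}
Let $p\colon S\to Y$ and $p'\colon S'\to Y$ be Poulsen maps. Let $F\subset S$ be a $p$-thin face, $F'\subset S'$ a $p'$-thin face, and $\varphi\colon F\to F'$ an affine homeomorphism with $p'\varphi=p|F$. Then $\varphi$ extends to an affine homeomorphism $k\colon S\to S'$ with $p'k=p$.
\end{thm}
\begin{proof}
Let $Z=\{(s,s')\in S\times S'\mid p(s)=p'(s')\}$, with the maximum metric. Let $\mathcal R$ consist of those $R\in\cc(Z)$ that contain the graph of $\varphi$ and project onto both $S$ and $S'$. The set $\mathcal R$ is closed in $\cc(Z)$ and contains $Z$. We first show that graphs of affine surjections $S\to S'$ are dense in $\mathcal R$.

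Fix $R\in\mathcal R$ and $\varepsilon>0$. The set $O$ of points of $Z$ at distance $<\varepsilon$ from $R$ is convex and open in $Z$. Since $p'$ is open, so is the projection $Z\to S$. Therefore
$$\Phi(s)=\overline{\{s'\mid(s,s')\in O\}}$$
satisfies the hypotheses of Theorem \ref{t:lazar}.

Choose a surjection $(u,u')\colon2^\omega\to R$. Lemma \ref{l:cantor} gives an embedding $j\colon2^\omega\to\ext S\setminus F$ with $pj=pu$ at distance $<\varepsilon$ from $u$. Define a selection $\psi$ of $\Phi$ on the closed set $E=j(2^\omega)\cup F$ by $\psi j=u'$ and $\psi|F=\varphi$. Replace $\Phi(s)$ by $\{\psi(s)\}$ for $s\in E$. This preserves lower semicontinuity. It also preserves \eqref{f:aff}, since $F$ is a face and the other points of $E$ are extreme.

By Theorem \ref{t:lazar}, the new map has an affine selection $k$. It is onto, because $kj=u'$. Its graph belongs to $\mathcal R$, lies in $\overline O$, and contains all the points $(j(c),u'(c))$. So its Hausdorff distance from $R$ is at most $\varepsilon$, as required.

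For each $n$, consider the set of $R\in\mathcal R$ all of whose sections $\{s'\mid(s,s')\in R\}$ have diameter $<1/n$. It is open by compactness, and we have just shown that it is dense. By symmetry, the same holds for sections in the other direction. By the Baire theorem, some $R\in\mathcal R$ is the graph of a bijection. As $R$ is compact and convex, this bijection is an affine homeomorphism.
\end{proof}

\section{Simplices homeomorphic to Tychonov cubes}

Let $\tau$ be an infinite cardinal. A {\it $G_{<\tau}$-set} is an intersection of fewer than $\tau$ open sets. We consider the following property of a convex compactum:
\begin{equation}
\text{every nonempty $G_{<\tau}$-set contains at least two extreme points.}\tag{$E_\tau$}
\end{equation}
It implies that all points have character $\ge\tau$. For a convex compactum homeomorphic to $I^\tau$, it makes no difference whether one asks for one extreme point or for two.

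A {\it $\tau$-Poulsen simplex} is a simplex of weight $\le\tau$ which is an AR and satisfies $(E_\tau)$. A closed face of it, possibly empty, is {\it thin} if it contains no nonempty $G_{<\tau}$-subset of the simplex. For $\tau=\omega$ the thin faces are the proper ones. For $\tau>\omega$, all closed faces of weight $<\tau$ are thin.

Existence is proved by adjoining interpolants freely, much as in the push-out constructions of Banach space theory (cf.\ \cite{AB}).

\begin{prop}\label{p:ex}
Let $X$ be a convex compactum of weight $\le\tau$, and let $K\in\cc(X)$ be a simplex. There are a simplex $S$ satisfying $(E_\tau)$, an affine map $\pi\colon S\to X$ which is a trivial $I^\tau$-bundle, and a closed face of $S$ which $\pi$ maps homeomorphically onto $K$.
\end{prop}
\begin{proof}
We construct convex compacta $X_n$ of weight $\le\tau$ and affine copies $K_n\subset X_n$ of $K$, starting with $X_0=X$ and $K_0=K$. Choose a dense set $D_n\subset\Aff(X_n)$ with $|D_n|\le\tau$. Consider the following pairs $(f,g)$ of functions on $X_n$:
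\begin{enumerate}
\item[(a)] $f=\max(a_1,a_2)$ and $g=\min(b_1,b_2)$, where $a_k,b_k\in D_n$ and $f<g$;
\item[(b)] $f=(a^+)^2$ and $g=\|a\|^2+1$, where $a\in D_n$ and $a^+=\max(a,0)$.
\end{enumerate}
List them as $(f_j,g_j)$, $j\in J_n$, repeating each one $\tau$ times, and put
$$X_{n+1}=\{(x,t)\in X_n\times\mathbb R^{J_n}\mid f_j(x)\le t_j\le g_j(x)\text{ for all }j\}.$$
This is a convex compactum, since $f_j$ is convex and $g_j$ is concave. The functions $s_j=(t_j-f_j)/(g_j-f_j)$ identify it topologically with $X_n\times I^{J_n}$.

Choose $\sigma_j\in\Aff(K_n)$ with $f_j\le\sigma_j\le g_j$ on $K_n$. In case (a) this is possible by (F3). In case (b), let $\sigma_j=0$ if $a\le0$ on $K_n$, and $\sigma_j=g_j$ otherwise. Let $K_{n+1}$ be the graph of $(\sigma_j)_{j\in J_n}$.

Put $S=\varprojlim X_n$ and $K_\infty=\varprojlim K_n$, and let $J$ be the disjoint union of the sets $J_n$. The projection $\pi\colon S\to X$ and the functions $s_j$ give a homeomorphism $S\to X\times I^J$. Moreover, $\pi$ maps $K_\infty$ homeomorphically onto $K$.

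Suppose $\max(a_1,a_2)<\min(b_1,b_2)$ in $\Aff(S)$. Since $\bigcup_n\Aff(X_n)$ is dense in $\Aff(S)$, there is a pair of type (a) with
$$\max(a_1,a_2)<f_j<g_j<\min(b_1,b_2).$$
The coordinate $t_j$ is then an interpolant. By (F3), $S$ is a simplex.

Next, let $x=(x'+x'')/2\in K_\infty$, and let $a\in D_n$ be nonpositive on $K_n$. A corresponding coordinate $t_j\ge(a^+)^2$ vanishes at $x$, hence at $x'$ and $x''$. Thus $a(x')\le0$ and $a(x'')\le0$. By the Hahn--Banach theorem, $x'$ and $x''$ project into $K_n$ for all $n$. So $K_\infty$ is a face.

Finally, let $x$ belong to a $G_{<\tau}$-set $G$. There is $L\subset J$ with $|L|<\tau$ such that $G$ contains every $y$ with $\pi(y)=\pi(x)$ and $s_j(y)=s_j(x)$ for $j\in L$. Fix $j_0\in J\setminus L$. Consider the two such points $y$ for which $s_{j_0}(y)\in\{0,1\}$ and $s_j(y)=0$ for $j\notin L\cup\{j_0\}$. We show that both are extreme.

Let $y=(y'+y'')/2$ and let $a\in D_n$ be positive. Choose $j\notin L\cup\{j_0\}$ with $f_j=a^2$. Then
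$$a(y)^2=t_j(y)=\tfrac12\bigl(t_j(y')+t_j(y'')\bigr)\ge\tfrac12\bigl(a(y')^2+a(y'')^2\bigr),$$
so $a(y')=a(y'')$. These functions $a$ separate the points of $S$, whence $y'=y''$.
\end{proof}

The next lemma reduces uniqueness to the metrizable case.

\begin{lem}\label{l:refl}
Let $\tau>\omega$, let $S\subset I^T$ be a $\tau$-Poulsen simplex with a thin face $F$, and let $A\subset T$ be admissible with $|A|<\tau$. For almost all countable $C\subset T$, the set $C$ is admissible, the projection $q\colon S_C\to S_{C\cap A}$ is a Poulsen map, and $F_C=p_C(F)$ is a $q$-thin face of $S_C$.
\end{lem}
\begin{proof}
By Lemmas \ref{l:club} and \ref{l:adm}, for almost all $C$ the set $C$ is admissible, $S_C$ is a simplex and $q$ is open. We impose three further closure conditions.

1) Each fiber over $A$ is a $G_{<\tau}$-set. So it is nondegenerate and is not contained in $F$. Hence it meets two disjoint boxes that miss $F$. Since $p_A$ is open and $S_A$ is compact, finitely many such pairs of boxes serve for all fibers. If $C$ contains their supports, then every fiber of $q$ has two points outside $F_C$.

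2) Let $a$ be a rational function with $a\le0$ on $F$, and let $n\ge1$. By (F1), the upper envelope of $a^+$ vanishes on $F$. By compactness, there are finitely many rational functions $g>a^+$ whose minimum is less than $1/n$ on $F$. We require $C$ to contain their supports whenever it contains that of $a$.

If now $z=(z'+z'')/2\in F_C$ with $z',z''\in S_C$, then $a^+(z')+a^+(z'')<2/n$ for all $n$ and all such $a$ supported in $C$. By the Hahn--Banach theorem, $z',z''\in F_C$. So $F_C$ is a face.

3) Fix $i\in T$ and $n\ge1$. For each rational function $g$ such that $g(x)>x(i)^2$ on $S$, put
$$U_g=\{x\in S\mid g(x)-x(i)^2<1/n\}.$$
By (F1), these open sets cover $\ext S$. Let $W$ be a box. By $(E_\tau)$, the open sets $p_A(W\cap U_g)$ cover $p_A(W)$. The latter set is $\sigma$-compact, so countably many of them suffice. We require $C$ to contain the supports of these countably many $g$ whenever it contains $i$ and the support of $W$.

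For $i\in C$, let $U_{i,n}\subset S_C$ be the union of the sets $p_C(U_g)$ with $g$ supported in $C$. It is open, and it is dense in each fiber of $q$. Indeed, if $x$ lies in a box $W$ supported in $C$, then there are $g$ supported in $C$ and $x'\in W\cap U_g$ with $x'|A=x|A$. If $z=(z'+z'')/2\in U_{i,n}$, then for some $g$ we have
$$\tfrac14(z'(i)-z''(i))^2\le g(z)-z(i)^2<1/n.$$
Hence $\bigcap_{i\in C,\,n\ge1}U_{i,n}\subset\ext S_C$. By the Baire theorem, $\ext S_C$ is dense in every fiber of $q$.
\end{proof}

\begin{thm}\label{t:hom}
Let $F$ and $F'$ be thin faces of $\tau$-Poulsen simplices $S$ and $S'$. Every affine homeomorphism $\varphi\colon F\to F'$ extends to an affine homeomorphism $S\to S'$.
\end{thm}
\begin{proof}
For $\tau=\omega$, apply Theorem \ref{t:fib} with $Y$ a point. Let $\tau>\omega$, and let $S\subset I^T$ and $S'\subset I^{T'}$, where $|T|=|T'|=\tau$. Consider triples $(A,A',h)$ in which $A\subset T$ and $A'\subset T'$ are admissible sets of cardinality $<\tau$, and $h\colon S_A\to S'_{A'}$ is an affine homeomorphism with $hp_A=p_{A'}\varphi$ on $F$. There is such a triple with $A=A'=\emptyset$.

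Take any such triple and any $i\in T$, $i'\in T'$. A real-valued map on a compact subset of a cube depends on countably many coordinates. Closing off alternately in $T$ and $T'$, we therefore find countable sets $C\ni i$ and $C'\ni i'$ such that:
\begin{enumerate}
\item[(i)] $C$ and $C'$ satisfy the conclusion of Lemma \ref{l:refl} for $(S,F,A)$ and $(S',F',A')$, respectively;
\item[(ii)] $h(y)|(C'\cap A')$ depends only on $y|(C\cap A)$, and $\varphi(x)|C'$ depends only on $x|C$;
\item[(iii)] the symmetric conditions hold for $h^{-1}$ and $\varphi^{-1}$.
\end{enumerate}
Then $h$ and $\varphi$ induce compatible affine homeomorphisms
$$h_0\colon S_{C\cap A}\to S'_{C'\cap A'},\qquad\varphi_0\colon F_C\to F'_{C'}.$$
By Theorem \ref{t:fib}, $\varphi_0$ extends to an affine homeomorphism $k\colon S_C\to S'_{C'}$ covering $h_0$. By Lemma \ref{l:adm}(i), $S_{A\cup C}$ is the fiber product of $S_A$ and $S_C$ over $S_{C\cap A}$, and likewise for $S'$. So $h$ and $k$ together define a triple $(A\cup C,A'\cup C',h_1)$ in which $h_1$ covers $h$.

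Repeat this step $\tau$ times so as to exhaust $T$ and $T'$, passing to inverse limits at limit stages. At stage $\alpha<\tau$ the sets have cardinality at most $|\alpha|+\omega<\tau$, so the construction can continue. The final limit is the required extension.
\end{proof}

\begin{thm}\label{t:main}
For every infinite cardinal $\tau$ there is a $\tau$-Poulsen simplex $\Pi_\tau$, unique up to affine homeomorphism. It is homeomorphic to $I^\tau$. Every simplex of weight $\le\tau$ is affinely homeomorphic to a thin face of $\Pi_\tau$.
\end{thm}
\begin{proof}
Uniqueness is Theorem \ref{t:hom} for empty faces. Embed a given simplex $K$ of weight $\le\tau$ affinely in $X=I^\tau$ and apply Proposition \ref{p:ex}. The resulting simplex is homeomorphic to $I^\tau$, so it is $\tau$-Poulsen. The face lying over $K$ is thin. Indeed, $\pi$ is injective on this face, but not on any nonempty $G_{<\tau}$-set.
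\end{proof}

\begin{cor}
A convex compactum $X$ of weight $\le\tau$ is an AR if and only if some affine map $\Pi_\tau\to X$ is a trivial $I^\tau$-bundle. A simplex of weight $\le\tau$ is an AR if and only if it is affinely homeomorphic to an affine retract of $\Pi_\tau$.
\end{cor}
\begin{proof}
If $X$ is an AR, then the simplex $S$ of Proposition \ref{p:ex} is an AR, hence is $\Pi_\tau$. If $X$ is also a simplex, take $K=X$; otherwise let $K$ be a point. The converses hold because retracts of $I^\tau$ are ARs.
\end{proof}

\section{Faces of simplices that are absolute retracts}

Let $S\subset I^T$ be a simplex and an AR. A pair $(A,B)$ of countable admissible sets is a {\it fork} for $S$ if:
\begin{enumerate}
\item[1)] $S_A$ and $S_B$ are simplices;
\item[2)] for $D=A\cap B$, the space $\ext S_D$ has a non-isolated point $d$ whose preimages in $S_A$ and in $S_B$ are both nondegenerate.
\end{enumerate}
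The {\it support} of the fork is the set of coordinates in $A\cup B$ that are not constant on $S$.

\begin{prop}\label{p:fork}
If $\lambda>\omega$ and $S$ has $\lambda$ forks with pairwise disjoint supports, then $S$ satisfies $(E_\lambda)$.
\end{prop}
\begin{proof}
Let $L$ be admissible with $|L|<\lambda$, and let $i\in T$. For $y\in S_L$, put
$$m(y)=\inf\{V_i(x)\mid x\in S,\ x|L=y\}.$$

\smallskip
{\bf Claim.} $m((y_0+y_1)/2)\le(m(y_0)+m(y_1))/2$ for all $y_0,y_1\in S_L$.

\smallskip
{\it Proof of Claim.} For $k=0,1$, let $m(y_k)<c_k$, and choose $u_k\in S$ over $y_k$ with $V_i(u_k)<c_k$. By upper semicontinuity, there is an admissible $L'\supset L$ with $|L'|<\lambda$ such that $V_i<c_k$ on the fiber of $u_k$ over $L'$. Take a fork $(A,B)$ whose support misses $L'$, with $D$ and $d$ as in 2).

The preimages of $d$ are nondegenerate closed faces. So there are distinct $a_0,a_1\in\ext S_A$ and distinct $b_0,b_1\in\ext S_B$ lying over $d$. By Lemma \ref{l:adm}(i), there are $w_k\in S$ extending $u_k|L'$, $a_k$ and $b_k$. Then $V_i(w_k)<c_k$. Put $w=(w_0+w_1)/2$.

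Choose $d_n\in\ext S_D\setminus\{d\}$ converging to $d$. The projections onto $S_D$ are open, so the preimages of $d_n$ converge to those of $d$. These preimages are faces. By (F2), there are $a^n\in\ext S_A$ and $b^n\in\ext S_B$ over $d_n$ with
$$a^n\to a_0,\qquad b^n\to b_1.$$
The points $(a^n+a_1)/2$ and $(b^n+b_0)/2$ agree on $D$. Let $z_n$ be the image under $r$ of the point of $I^T$ that extends them both and equals $w$ outside $A\cup B$. Then $z_n\to w$. By \eqref{f:r}, $z_n|L'=w|L'$, and $z_n$ belongs to
$$Z_n=\{x\in S\mid x|A\in[a^n,a_1],\ x|B\in[b^n,b_0]\}.$$
Since $S_A$ and $S_B$ are simplices, $Z_n$ is a closed face by (F4). Comparing restrictions to $D$ and using $d_n\ne d$, we see that for each $x\in Z_n$ there is a single $t\in I$ with
$$x|A=ta^n+(1-t)a_1,\qquad x|B=tb^n+(1-t)b_0.$$

Choose $\mu_n\in P(S)$ with barycenter $z_n$ and $\Var_i\mu_n=V_i(z_n)$. Let $\mu$ be a cluster point of this sequence; its barycenter is $w$. Since $Z_n$ carries $\mu_n$, each $x$ in the support of $\mu$ satisfies, for some $t\in I$,
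\begin{equation}\label{f:anti}
x|A=ta_0+(1-t)a_1,\qquad x|B=tb_1+(1-t)b_0.
\end{equation}

On the other hand, the sets $G_k=\{x\in S\mid x|A=a_k,\ x|B=b_k\}$ are disjoint closed faces of $S$. Their convex hull is a closed face containing $w$, so it carries $\mu$. Thus each $x$ in the support of $\mu$ has the form $t'x_0+(1-t')x_1$ with $x_k\in G_k$. The first equation in \eqref{f:anti} gives $t'=t$, and the second gives $t'=1-t$. Hence $t'=1/2$.

It follows that $\mu$ is the image of some $\nu\in P(G_0\times G_1)$ under the midpoint map. By the uniqueness in (F4), the marginals $\nu_0,\nu_1$ of $\nu$ have barycenters $w_0,w_1$. Therefore
$$\Var_i\mu\le\tfrac12(\Var_i\nu_0+\Var_i\nu_1)\le\tfrac12(V_i(w_0)+V_i(w_1))<\tfrac12(c_0+c_1).$$
As $\Var_i$ is continuous on $P(S)$, we have $V_i(z_n)<(c_0+c_1)/2$ for some $n$. Since $z_n|L=(y_0+y_1)/2$, the Claim follows.

\smallskip
The function $m$ is upper semicontinuous, because $p_L$ is open. So it attains its maximum on a nonempty compact set $M$. Let $y$ be an extreme point of the closed convex hull of $M$. By (F2), $y\in M$, and then the Claim shows that $y\in\ext S_L$. The fiber over $y$ is a closed face, so it contains an extreme point of $S$. Hence $m(y)=0$, and $m$ vanishes identically.

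Now let $G$ be a nonempty $G_{<\lambda}$-set. It contains the fiber over some $y\in S_L$, where $L$ is admissible and $\omega\le|L|<\lambda$. Given $i$ and $n$, the equality $m(y)=0$ allows us to add a countable admissible set to $L$ and to extend $y$ so that $V_i<1/n$ on the whole new fiber. Do this successively for all $i\in L$ and all $n$, taking unions at limit stages. Then repeat the entire process $\omega$ times.

We obtain an admissible set $L^*$ with $|L^*|=|L|$ and a fiber $Z\subset G$ over $L^*$ on which $V_i=0$ for all $i\in L^*$. By \eqref{f:face}, $Z$ is a closed face. Some fork has support disjoint from $L^*$, so $Z$ is nondegenerate by Lemma \ref{l:adm}(i). Thus $Z$ contains two extreme points of $S$.
\end{proof}

It remains to find forks. Let $X\subset I^T$ be a convex AR and let $e\in X$. For admissible $R$, write $X^R=\{x\in X\mid x|R=e|R\}$. Call a countable set $E\subset T$ {\it movable} if for every admissible $R$ disjoint from $E$ there is $x\in X^R$ with $x|E\ne e|E$.

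\begin{lem}\label{l:move}
Suppose that the character of $e$ is at least $\lambda\ge\omega_2$.
\begin{enumerate}
\item[(i)] Every $L\subset T$ with $|L|<\lambda$ is disjoint from some movable set.
\item[(ii)] Let $N_\alpha$, $\alpha<\lambda$, be countable admissible sets, and let $E_\alpha\subset N_\alpha$ be pairwise disjoint. There are an admissible $R$ and a set $H\subset\lambda$ with $|H|=\lambda$ such that, for $\alpha\in H$, the sets $E_\alpha$ miss $R$ and the sets $N_\alpha\setminus R$ are pairwise disjoint.
\end{enumerate}
\end{lem}
\begin{proof}
(i) There is $x\in X\setminus\{e\}$ with $x|L=e|L$. Take a countable admissible $C$ with $x|C\ne e|C$, and put $E=\{i\in C\mid x(i)\ne e(i)\}$. If an admissible $R$ misses $E$, then $x|C$ and $e|R$ have a common extension in $X$. So $E$ is movable.

(ii) Each $N_\alpha$ meets only countably many $E_\beta$. By Theorem \ref{t:hajnal}, there is $H$ of cardinality $\lambda$ with $N_\alpha\cap E_\beta=\emptyset$ for distinct $\alpha,\beta\in H$. Let $R$ be the union of the sets $N_\alpha\cap N_\beta$ over all such pairs.
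\end{proof}

\begin{thm}\label{t:local}
Let a simplex $S$ be an AR, and let $e\in\ext S$ have character at least $\lambda\ge\omega_2$. Then $e$ lies in a closed face of $S$ which is an AR and satisfies $(E_\lambda)$.
\end{thm}
\begin{proof}
Let $S\subset I^T$, and choose the admissible sets as in Lemma \ref{l:e}. For admissible $R$, the fiber $S^R$ is a closed face. By Lemma \ref{l:adm}(iii), it is an AR with the same admissible sets.

\smallskip
{\bf Claim.} If $|L|<\lambda$, then there are countable admissible sets $A,B$ and a set $E\subset(A\cup B)\setminus L$ such that $(A,B)$ is a fork for $S^R$ whenever $R$ is admissible and misses $E$.

\smallskip
{\it Proof of Claim.} By Lemma \ref{l:club}, there is a family $\mathcal C$ of countable admissible sets $C$ with $S_C$ a simplex which is cofinal and closed under unions of increasing sequences. Using Lemma \ref{l:move}(i), choose a continuous increasing chain $(M_\xi)_{\xi<\omega_1}$ in $\mathcal C$ and movable sets
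$$E_\xi\subset M_{\xi+1}\setminus(M_\xi\cup L).$$
Let $M=\bigcup_\xi M_\xi$. Since $\lambda\ge\omega_2$, there is a movable set $E'$ disjoint from $M\cup L$.

Choose an increasing sequence $B_n\in\mathcal C$ and ordinals $\delta_0<\delta_1<\dots<\omega_1$ with $E'\subset B_0$ and $B_n\cap M\subset M_{\delta_n}\subset B_{n+1}$. Put
$$\delta=\sup_n\delta_n,\qquad A=M_{\delta+1},\qquad B=\bigcup_nB_n,\qquad E=E'\cup\bigcup_{\xi\le\delta}E_\xi.$$
Then $A,B\in\mathcal C$ and $D=A\cap B=M_\delta$.

Let $R$ be admissible and disjoint from $E$, and put $F=S^R$. By Lemma \ref{l:adm}(i), $F_A$ is the preimage in $S_A$ of the extreme point $e|(A\cap R)$. So it is a closed face of $S_A$, hence a simplex. The same holds for $F_B$.

The point $d=e|D$ is extreme in $F_D$. The movable sets $E_\delta\subset A$ and $E'\subset B$ miss $R\cup D$. So the preimages of $d$ in $F_A$ and $F_B$ are nondegenerate.

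Finally, the points of $F_D$ extending $e|M_{\delta_n}$ form a closed face. It is nondegenerate, since $E_{\delta_n}\subset D$ misses $R\cup M_{\delta_n}$. Choose an extreme point $d_n\ne d$ of this face. Then $d_n\in\ext F_D$ and $d_n\to d$. This proves the Claim.

\smallskip
Apply the Claim recursively to obtain $(A_\alpha,B_\alpha,E_\alpha)$ for $\alpha<\lambda$. At stage $\alpha$, take $L=\bigcup_{\beta<\alpha}N_\beta$, where $N_\beta=A_\beta\cup B_\beta$. The sets $E_\alpha$ are then pairwise disjoint. Take $R$ and $H$ from Lemma \ref{l:move}(ii). For $\alpha\in H$, the pairs $(A_\alpha,B_\alpha)$ are forks for $S^R$ with pairwise disjoint supports. By Proposition \ref{p:fork}, $S^R$ satisfies $(E_\lambda)$.
\end{proof}

To apply this theorem we need extreme points of large character. For an infinite cardinal $\nu$, let $X^{(\nu)}$ be the set of points of $X$ of character $\le\nu$. The first part of the next lemma is a convex form of familiar facts about dyadic and openly generated compacta.

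\begin{lem}\label{l:char}
Let $X$ be a convex AR of weight $\tau>\omega$.
\begin{enumerate}
\item[(i)] For $\omega\le\nu<\tau$, the set $X^{(\nu)}$ is closed and does not contain $\ext X$. Moreover, $X$ has a point of character $\tau$.
\item[(ii)] If $\tau\ge\omega_2$ is regular, then $X$ has an extreme point of character $\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $X\subset I^\tau$.

(i) For admissible $L$, let $Y_L$ be the set of points that are alone in their fiber over $L$. It is closed, because $p_L$ is open. If $tx'+(1-t)x''\in Y_L$ and $0<t\le1$, then $x'\in Y_L$, since otherwise we could replace $x'$ by another point of its fiber.

Closing off in $\omega$ steps, we find an admissible $L$ with $|L|\le\nu$ such that every box which is supported in $L$ and meets $X^{(\nu)}$ also meets $Y_L$. Then $p_L(X^{(\nu)})\subset p_L(Y_L)$, whence $X^{(\nu)}=Y_L$. So $X^{(\nu)}$ is closed and has weight $\le\nu$. If it contained $\ext X$, then the barycenter map would send $P(X^{(\nu)})$ onto $X$. This would give $\w(X)\le\nu$.

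Let $x_0$ be the barycenter of the image under $r$ of the product Lebesgue measure. This image has support $X$. For $\nu<\tau$, choose a closed convex set $W\subset X\setminus X^{(\nu)}$ with nonempty interior. Then $x_0=tx'+(1-t)x''$ with $x'\in W$ and $t>0$, so $x_0\notin X^{(\nu)}$. Thus $x_0$ has character $\tau$.

(ii) By (i) and (F2), for each $\alpha<\tau$ there is a rational function $a_\alpha$ such that $W_\alpha=\{x\in X\mid a_\alpha(x)>0\}$ meets $\ext X$ and misses $X^{(|\alpha|+\omega)}$. Let $N_\alpha$ be a countable admissible set containing the support of $a_\alpha$.

Apply the pressing down lemma to $\alpha\mapsto\sup(N_\alpha\cap\alpha)$ on the ordinals of cofinality $\omega_1$, and thin out. This gives an admissible $R$ with $|R|<\tau$ and a set $H\subset\tau$ with $|H|=\tau$ such that the sets $N_\alpha\setminus R$, $\alpha\in H$, are pairwise disjoint.

The open sets $p_R(W_\alpha)$ meet $p_R(\ext X)$, which has a dense subset of cardinality $<\tau$. By regularity, after shrinking $H$ we find $e\in\ext X$ with $e|R\in p_R(W_\alpha)$ for all $\alpha\in H$. By Lemma \ref{l:e}, there is an admissible $R'\supset R$ with $|R'|<\tau$ such that the fiber $Z$ of $e$ over $R'$ is a face. Discarding fewer than $\tau$ indices, we may assume that $N_\alpha\cap R'\subset R$ for $\alpha\in H$.

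By Lemma \ref{l:adm}(i), each $a_\alpha$, $\alpha\in H$, has a positive maximum on $Z$, and these maxima are all attained at a common point. Such points form a closed face. An extreme point of this face lies in $W_\alpha$ for all $\alpha\in H$, and so has character $\tau$.
\end{proof}

\begin{thm}\label{t:face}
Let a simplex $S$ of weight $\tau\ge\omega_2$ be an AR. For every infinite regular $\kappa\le\tau$, the simplex $\Pi_\kappa$, and hence every simplex of weight $\le\kappa$, is affinely homeomorphic to a closed face of $S$. If $S$ is homeomorphic to $I^\tau$, then every extreme point of $S$ lies in a closed face affinely homeomorphic to $\Pi_\tau$.
\end{thm}
\begin{proof}
The last assertion follows from Theorem \ref{t:local} with $\lambda=\tau$ and Theorem \ref{t:main}.

For the first assertion we may assume that $\kappa\ge\omega_2$, by Theorem \ref{t:main}. Among the closed faces of $S$ that are ARs of weight $\ge\kappa$, choose one, $X$, of least weight $\mu$. It suffices to find a closed face which is an AR of weight $\mu$ and has an extreme point of character $\mu$ in that face. Indeed, Theorem \ref{t:local} then yields a $\mu$-Poulsen face, and $\Pi_\kappa$ is a closed face of $\Pi_\mu$.

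If $\mu$ is regular, then $X$ will do, by Lemma \ref{l:char}(ii). If $\mu$ is singular, then $\lambda=(\kappa+\cf\mu)^+<\mu$. By Lemma \ref{l:char}(i) and Theorem \ref{t:local}, $X$ has a closed face $X'$ which is an AR and satisfies $(E_\lambda)$. By minimality, $\w(X')=\mu$. By Lemma \ref{l:char}(i), the points of character $\mu$ in $X'$ form a nonempty intersection of $\cf\mu$ open sets. By $(E_\lambda)$, one of them is extreme.
\end{proof}

The bound $\omega_2$ is sharp. The simplex $P(I^{\omega_1})$ is an AR \cite{DH}, and each of its closed faces has a closed set of extreme points. The next corollary contains the Ditor--Haydon bound, since $\ext P(K)$ is compact.

\begin{cor}
If a simplex $S$ is an AR and $\ext S$ is Lindel\"of, then $\w(S)\le\omega_1$.
\end{cor}
\begin{proof}
Otherwise $\ext\Pi_{\omega_2}$ is homeomorphic to a closed subset of $\ext S$, and so is Lindel\"of. Then each non-extreme point of $\Pi_{\omega_2}$ lies in a $G_\delta$-set that misses $\ext\Pi_{\omega_2}$. This contradicts $(E_{\omega_2})$.
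\end{proof}

We can now answer \cite[Problem 6.2]{BRZ}. Part (i) below is an easy consequence of classical Banach space theory, and for $\tau=\omega_1$ it already applies to $P(I^{\omega_1})$. For larger $\tau$ the counterexample rests on Theorem \ref{t:main}.

\begin{thm}\label{t:cube}
\begin{enumerate}
\item[(i)] No simplex contains an affine copy of $I^{\omega_1}$. In particular, for $\tau\ge\omega_1$ the convex AR $\Pi_\tau$ contains no affine copy of $I^\tau$.
\item[(ii)] Every convex AR of weight $\tau\ge\omega_2$ contains an affine copy of $\Pi_\tau$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Regard a simplex $S$ as a subset of the unit ball of $\Aff(S)^*$, and let $h\colon I^{\omega_1}\to S$ be an affine embedding. Let $\mathbf 1_\Gamma$ denote the indicator function of $\Gamma\subset\omega_1$, and put $v_\gamma=h(\mathbf 1_{\{\gamma\}})-h(0)\ne0$. Any finite sum $\sum\pm v_\gamma$ with distinct indices has the form $h(\mathbf 1_{\Gamma})-h(\mathbf 1_{\Gamma'})$, so its norm is at most $2$. By (F4), $\Aff(S)^*$ is an $L_1$-space, and hence has cotype $2$ (see \cite{AK}). Therefore $\sum_\gamma\|v_\gamma\|^2<\infty$, which is impossible for uncountably many nonzero vectors.

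(ii) Let $X\subset I^T$ be a convex AR of weight $\tau$. By Lemma \ref{l:char}(i), it has a point $e$ of character $\tau$. Using Lemma \ref{l:move}(i), choose pairwise disjoint movable sets $E_\alpha$, $\alpha<\tau$. Choose countable admissible sets $N_\alpha\supset E_\alpha$, and take $R$ and $H$ from Lemma \ref{l:move}(ii).

Put $N=\bigcup_{\alpha\in H}N_\alpha$. By Lemma \ref{l:adm}(i), $p_N(X^R)$ is affinely homeomorphic to the product of the nondegenerate convex compacta $p_{N_\alpha}(X^R)$, $\alpha\in H$. So $X_N$ contains an affine copy of $I^\tau$, and hence of $\Pi_\tau$.

It remains to lift this embedding to $X$. Let $f\colon\Pi_\tau\to X_L$ be affine, where $L$ is admissible, and let $C$ be a countable admissible set. By Lemma \ref{l:adm}(ii), Theorem \ref{t:lazar} applies to
$$\Phi(s)=\{z\in X_C\mid z|(C\cap L)=f(s)|(C\cap L)\}.$$
By Lemma \ref{l:adm}(i), an affine selection of $\Phi$ gives an affine lift of $f$ to $X_{L\cup C}$. Transfinite induction yields an affine lift to $X$, and a lift of an injective map is injective.
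\end{proof}

\section{Remarks and open problems}

For $\tau>\omega$, neither of the two conditions that define $\Pi_\tau$ can be omitted. Applied to a convex compactum of weight $\tau$ that is not an AR, Proposition \ref{p:ex} gives a simplex of weight $\tau$ which satisfies $(E_\tau)$ and is not an AR. In the other direction, the direct convex sum of two copies of $\Pi_\tau$ is a simplex whose extreme points are not dense. It is homeomorphic to
$$\{(t,u,v)\in I\times I^\tau\times I^\tau\mid u(i)\le t,\ v(i)\le1-t\text{ for all }i\}.$$
This set is a retract of a cube and all its points have character $\tau$, so it is homeomorphic to $I^\tau$ by \cite{S1}.

\begin{problem}
Let $\tau$ be singular of uncountable cofinality. Does every simplex of weight $\tau$ that is an AR contain $\Pi_\tau$ as a closed face?
\end{problem}

By Theorem \ref{t:local}, it would be enough to find an extreme point of character $\tau$.

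\begin{problem}
Does Theorem \ref{t:cube}(ii) hold for $\tau=\omega_1$?
\end{problem}

The hyperspaces $\cc(\Pi_{\omega_1})$ and $\cc(I^{\omega_1})$ are both homeomorphic to $I^{\omega_1}$, by \cite{BRZ} and Theorem \ref{t:main}.

\begin{problem}
Are $\cc(\Pi_\tau)$ and $\cc(I^\tau)$ homeomorphic for $\tau\ge\omega_2$?
\end{problem}

\end{document}
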